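\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

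\begin{document}

\title{A short proof that Segre classes detect integral dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cid-Ruiz proved that two nested closed subschemes of an equidimensional
projective scheme have the same Segre class exactly when their ideal sheaves
have the same integral closure.

We derive this theorem from a joint blow-up and the factorization of a
difference of two powers. As an application, we recover his criterion in terms
of the Segre zeta function, and show that for ideals in $n+1$ variables only
the terms of degree at most $n+1$ are needed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Segre class} $s(Z,X)$ of a closed subscheme $Z\subseteq X$ is the
invariant of the normal cone through which intersection products are computed
\cite{Ful}. It does not change when the ideal sheaf $\II_Z$ is replaced by its
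\emph{integral closure}. Cid-Ruiz \cite{CR25} found that, for nested subschemes
of a projective scheme, this is the only way in which two Segre classes can
agree. The purpose of this paper is to give a short proof of his theorem.

\begin{headthm}[Cid-Ruiz; Theorem~\ref{thm_main}]\label{thmA}
Let $W\subseteq Z$ be closed subschemes of an equidimensional projective scheme
$X$ over a field $\kk$. For any ample line bundle $\LL$ on $X$, the following
are equivalent:
\begin{enumerate}
\item[\rm(a)] $\II_W$ is integral over $\II_Z$.
\item[\rm(b$'$)] $s(Z,X)$ and $s(W,X)$ agree in $A_*(Z)$.
\item[\rm(b)] $s(Z,X)$ and $s(W,X)$ agree in $A_*(X)$.
\item[\rm(c)] $s^i(Z,X)$ and $s^i(W,X)$ have the same $\LL$-degree for every
$i\ge0$.
\end{enumerate}
\end{headthm}

The difficult implication is (c) $\Rightarrow$ (a). The proof in \cite{CR25}
passes from Segre classes to Vogel cycles, then to polar cycles, and then to
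Snapper polynomials. It ends with a lower bound for the number of sections of
twists of $\II_W^n/\II_Z^n$, which requires a further blow-up, multigraded
vanishing theorems, and the Buchsbaum--Rim polynomials of Kleiman and Thorup.

We use none of these tools. Let $d=\dim X$. We place $Z$ and $W$ in one fiber of
$X\times\PP^1$ and blow up the product of their ideal sheaves, so that they
become Cartier divisors $E\ge F$. Condition (a) says that $E=F$. If $H$ is the
pullback of a polarization extending $\LL$, and if $A=pH-E$ and $B=pH-F$, then
condition (c) gives
\[
0\;=\;B^{d+1}-A^{d+1}\;=\;\sum_{j=0}^{d}A^j\cdot B^{d-j}\cdot(E-F).
\]
For large $p$, both $A$ and $B$ are globally generated, so every summand is
nonnegative and must vanish. Hence $(A+B)^d\cdot(E-F)=0$. Since $A+B$ is ample,
$E=F$. The same blow-up proves (a) $\Rightarrow$ (b$'$). The factor $\PP^1$
removes all case distinctions: $X$ may be reducible or nonreduced, and $Z$ may
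contain components of $X$. We neither normalize nor extend the field.

\smallskip

Cid-Ruiz deduced from Theorem~\ref{thmA} that Aluffi's Segre zeta function
\cite{Alu} detects integral dependence \cite[Corollary~B]{CR25}. This deduction
can also be shortened, and it then yields the extra condition (c) below.

\begin{headcor}[Corollary~\ref{cor_zeta}]\label{corB}
For homogeneous ideals $I\subseteq J$ of $\kk[x_0,\ldots,x_n]$, the following
are equivalent:
\begin{enumerate}
\item[\rm(a)] $J$ is integral over $I$.
\item[\rm(b)] $\zeta_I(t)=\zeta_J(t)$.
\item[\rm(c)] $\zeta_I(t)\equiv\zeta_J(t)\pmod{t^{n+2}}$.
\end{enumerate}
\end{headcor}

Numerical criteria for integral dependence begin with Rees' theorem on ideals
of finite colength \cite{Rees}. It was extended to arbitrary ideals by Gaffney
and Gassler \cite{GG} for analytic germs, and by Polini, Trung, Ulrich, and
Validashti \cite{PTUV} for equidimensional universally catenary local rings.
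The ingredients of our proof are classical. The expression of multiplicities as
intersection numbers on blow-ups goes back to Ramanujam \cite{Ram}, and Kleiman
and Thorup \cite{KT} used such expressions to prove theorems of Rees type.
Comparing two ideals on a common blow-up is standard for mixed multiplicities
and integral closures \cite[\S1.6.B, \S9.6.A]{Laz}, and the displayed
factorization is the usual way to compare self-intersections of nef divisors.
The passage to $X\times\PP^1$ comes from deformation to the normal cone
\cite[\S5.1]{Ful}. Our contribution is to show that these ingredients suffice
for Theorem~\ref{thmA}. Apart from \cite{CR25}, the closest works known to us
are the following.
\begin{itemize}
\item[--] Das, Roy, and Trivedi \cite{DRT} showed, for nonzero homogeneous
ideals $I\subseteq J$ of a standard graded domain, that
$\overline J/\overline I$ has finite length if and only if a single number of
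the form $(pH-E)^{\dim X}$ is the same for both ideals. For varieties, this
offers another route to (c) $\Rightarrow$ (a). Their two proofs rest on a
multiplicity theorem of Simis, Ulrich, and Vasconcelos \cite{SUV} and on a
theorem of Fulger, Koll\'ar, and Lehmann about volumes \cite{FKL},
respectively. The elementary Proposition~\ref{prop_positive} takes the place of
those theorems here.
\item[--] Over a local ring, Cid-Ruiz and Cutkosky \cite{CRC} compute Segre
numbers on the joint blow-up of an ideal and the maximal ideal, and they give a
geometric proof of the specialization theorem of \cite{PTUV}. In his work on
modules \cite{CR26}, Cid-Ruiz writes a difference of Segre numbers as an
intersection number on a blow-up and bounds it from below using ampleness, a
local argument close in spirit to ours. We have seen only an excerpt of
\cite{CR26}, so the overlap may be greater.
\end{itemize}
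No result of these works is used below.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sect_prelim} lists the textbook facts that we need.
Section~\ref{sect_blowup} expresses Segre classes and integral dependence in
terms of $E$ and $F$. We prove Theorem~\ref{thmA} in Section~\ref{sect_main}
and Corollary~\ref{corB} in Section~\ref{sect_zeta}.

\section{Preliminaries and conventions}\label{sect_prelim}

All schemes are of finite type over an arbitrary field $\kk$. In intersection
numbers we write line bundles additively, and we do not distinguish a Cartier
divisor from its line bundle or its first Chern class.

\begin{chunk}\label{ch_segre}
Let $X$ be projective of pure dimension $d$, and let $Z\subseteq X$ be a closed
subscheme with normal cone $C$. Let $q\colon P=\PP(C\oplus1)\to Z$ be the
projection. By definition \cite[\S\S4.1--4.2]{Ful},
\[
s^i(Z,X)=q_*\bigl(c_1(\OO_P(1))^i\smallfrown[P]\bigr)\in A_{d-i}(Z)
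\qquad\text{and}\qquad s(Z,X)=\sum_{i=0}^d s^i(Z,X).
\]
For a line bundle $\LL$ and a class $\alpha$ of dimension $k$, put
$\deg_\LL\alpha=\int c_1(\LL)^k\smallfrown\alpha$. Classes on different closed
subschemes are compared by pushing them forward.
\end{chunk}

\begin{chunk}\label{ch_divisor}
Let $D$ be an effective Cartier divisor on a scheme $Y$ of pure dimension
$d+1$. Then $D$ is empty or of pure dimension $d$, and $D\cdot[Y]=[D]$ in
$A_d(D)$ \cite[Lemma~1.7.2]{Ful}. We also use the projection formula for
divisors and first Chern classes \cite[Propositions~2.3(c) and~2.5(c)]{Ful}.
\end{chunk}

\begin{chunk}\label{ch_positive}
Let $D$ be a nonempty projective scheme of pure dimension $d$. The intersection
number of $d$ globally generated line bundles on $D$ is nonnegative. Indeed,
such a bundle has a nonzero section on every subvariety, so its first Chern
class preserves the classes of nonnegative cycles. The $d$-fold
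self-intersection of an ample line bundle on $D$ is positive, since up to a
positive factor it is the degree of $D$ in a projective embedding.
\end{chunk}

\begin{chunk}\label{ch_blowup}
Let $\pi\colon Y\to T$ be the blow-up of a closed subscheme of a projective
scheme $T$, with exceptional divisor $G$. The open set $Y\setminus G$ is dense
and maps isomorphically onto the complement of the center. The bundle
$\OO_Y(-G)=\OO_Y(1)$ is $\pi$-ample. Hence, if $\MM$ is ample on $T$, then
$\pi^*\MM^{\otimes m}\otimes\OO_Y(-G)$ is ample for all $m\gg0$
\cite[Tag~0892]{Stacks}.
\end{chunk}

\begin{chunk}\label{ch_integral}
An element $f$ of a Noetherian ring is \emph{integral} over an ideal $I$ if
$f^r+a_1f^{r-1}+\cdots+a_r=0$ for some $r\ge1$ and $a_k\in I^k$. For ideal
sheaves $\II\subseteq\JJ$, we call $\JJ$ \emph{integral over} $\II$ if this
holds for all sections of $\JJ$ on all affine open sets. Equivalently,
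$\II\JJ^m=\JJ^{m+1}$ for some $m$ \cite[Corollary~1.2.5]{SH}.

We recall the \emph{determinant trick}: if $fN\subseteq IN$ for an ideal $N$
that contains a nonzerodivisor, then $f$ is integral over $I$. To see this,
choose generators $n_i$ of $N$ and write $fn_i=\sum_ja_{ij}n_j$ with
$a_{ij}\in I$. Then $\det(f\delta_{ij}-a_{ij})$ annihilates $N$, so it is zero.
\end{chunk}

\section{Segre classes, integral dependence, and a joint blow-up}
\label{sect_blowup}

In this section we replace the two subschemes by two Cartier divisors on one
scheme.

\begin{setup}\label{setup}
Let $X$ be a projective scheme of pure dimension $d$ with an ample line bundle
$\LL$, and let $W\subseteq Z\subseteq X$ be closed subschemes. Put
$T=X\times\PP^1$ and identify $X$ with $X\times\{0\}$. The ample line bundle
$\MM=\LL\boxtimes\OO_{\PP^1}(1)$ restricts to $\LL$ on $X$. Let
$\fa\subseteq\fb\subseteq\OO_T$ be the ideal sheaves of $Z$ and $W$ in $T$, and
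set
\[
\pi\colon Y=\Bl_{\fa\fb}(T)\longrightarrow T,\qquad H=\pi^*\MM .
\]
Factors of an invertible ideal are invertible, so there are effective Cartier
divisors $E$ and $F$ with
\[
\fa\OO_Y=\OO_Y(-E)\qquad\text{and}\qquad\fb\OO_Y=\OO_Y(-F).
\]
The exceptional divisor of $\pi$ is $E+F$. Since $\fa\subseteq\fb$, the Cartier
divisor $E-F$ is effective.
\end{setup}

The open set $U=T\setminus X$ is dense in $T$. By \S\ref{ch_blowup}, it is also
a dense open subscheme of each of $Y$, $\Bl_\fa(T)$, and $\Bl_\fb(T)$. In
particular, these three schemes have pure dimension $d+1$.

The first lemma is a form of the birational invariance of Segre classes.

\begin{lemma}\label{lem_segre}
Let $\pi_E\colon E\to Z$ and $\pi_F\colon F\to W$ be the restrictions of $\pi$.
For $0\le i\le d$, we have
\[
s^i(Z,X)=\pi_{E*}\bigl((-E)^i\smallfrown[E]\bigr)
\qquad\text{and}\qquad
\deg_\LL s^i(Z,X)=-H^{d-i}\cdot(-E)^{i+1}.
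\]
The same formulas hold with $W$ and $F$ in place of $Z$ and $E$.
\end{lemma}

\begin{proof}
The normal cone of $Z$ in $T$ is $C\oplus1$. Thus the exceptional divisor of
$M=\Bl_\fa(T)$ is the scheme $P$ of \S\ref{ch_segre}, and
$\OO_M(-P)|_P=\OO_P(1)$ \cite[\S5.1]{Ful}. The universal property of $M$ gives
a proper $T$-morphism $g\colon Y\to M$ with $g^*P=E$. It is the identity on
$U$, so $g_*[Y]=[M]$. By \S\ref{ch_divisor}, the map $E\to P$ therefore pushes
$(-E)^i\smallfrown[E]$ to $c_1(\OO_P(1))^i\smallfrown[P]$. Pushing on to $Z$
gives the first formula. The second follows from the projection formula, since
$H|_E=\pi_E^*(\LL|_Z)$. The same argument applies to $W$ with $M=\Bl_\fb(T)$.
\end{proof}

The second lemma is the familiar blow-up test for integral dependence.

\begin{lemma}\label{lem_integral}
The sheaf $\II_W$ is integral over $\II_Z$ if and only if $E=F$.
\end{lemma}

\begin{proof}
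Let $\Spec S\subseteq X$ be an affine open set, and let $I\subseteq J$ be the
ideals of $Z$ and $W$ in $S$. On $\Spec S[u]\subseteq T$, where $u$ is the
affine coordinate of $\PP^1$, we have $\fa=(I,u)$ and $\fb=(J,u)$. On $U$, both
are the unit ideal.

Suppose that $\II_Z\II_W^m=\II_W^{m+1}$. Then
\[
(J,u)^{m+1}=J^{m+1}S[u]+u\,(J,u)^m\subseteq(I,u)(J,u)^m,
\]
so $\fa\fb^m=\fb^{m+1}$. On $Y$ this reads $E+mF=(m+1)F$, and hence $E=F$.

Conversely, suppose that $E=F$, and put $K=(I,u)(J,u)$. The graded ideals
$\bigoplus_m(I,u)K^m$ and $\bigoplus_m(J,u)K^m$ define the same subscheme of
$\Proj\bigoplus_mK^m$, so $(I,u)K^m=(J,u)K^m$ for $m\gg0$. The ideal $K^m$
contains the nonzerodivisor $u^{2m}$. By the determinant trick, every $f\in J$
satisfies an equation of integral dependence over $(I,u)$. Setting $u=0$ turns
it into one over $I$.
\end{proof}

\section{Positivity and the integral dependence criterion}\label{sect_main}

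We can now prove Theorem~\ref{thmA}.

\begin{theorem}\label{thm_main}
In Setup~\ref{setup}, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\II_W$ is integral over $\II_Z$.
\item[\rm(b$'$)] $s(Z,X)=s(W,X)$ in $A_*(Z)$.
\item[\rm(b)] $s(Z,X)=s(W,X)$ in $A_*(X)$.
\item[\rm(c)] $\deg_\LL s^i(Z,X)=\deg_\LL s^i(W,X)$ for every $i\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b$'$): By Lemma~\ref{lem_integral} we have $E=F$, so $\pi_E$
is $\pi_F$ followed by the inclusion $W\subseteq Z$. Now apply
Lemma~\ref{lem_segre}.

\smallskip
(b$'$) $\Rightarrow$ (b) $\Rightarrow$ (c): Push forward to $X$, and then take
the degree in each dimension.

\smallskip
(c) $\Rightarrow$ (a): Take $p\gg0$ and put
\[
A=pH-E\qquad\text{and}\qquad B=pH-F.
\]
These line bundles are quotients of the pullbacks of the globally generated
sheaves $\fa\otimes\MM^{\otimes p}$ and $\fb\otimes\MM^{\otimes p}$, so they
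are globally generated. Their sum $2pH-(E+F)$ is ample by \S\ref{ch_blowup}.
The binomial theorem and Lemma~\ref{lem_segre} give
\begin{equation}\label{eq_difference}
B^{d+1}-A^{d+1}=\sum_{i=0}^{d}\binom{d+1}{i+1}\,p^{d-i}
\bigl(\deg_\LL s^i(Z,X)-\deg_\LL s^i(W,X)\bigr),
\end{equation}
which is zero by (c). Since $B-A=E-F$ is effective,
Proposition~\ref{prop_positive} below forces $E=F$. Lemma~\ref{lem_integral}
now gives (a).
\end{proof}

It remains to prove the inequality used in the last step.

\begin{proposition}\label{prop_positive}
Let $A$ and $B$ be globally generated line bundles on a projective scheme of
pure dimension $d+1$. Suppose that $A+B$ is ample and that $B-A$ is the class
of a nonempty effective Cartier divisor $D$. Then $B^{d+1}>A^{d+1}$.
\end{proposition}

\begin{proof}
By \S\ref{ch_divisor} and \S\ref{ch_positive}, each number
$A^j\cdot B^{d-j}\cdot D$ is nonnegative, and $(A+B)^d\cdot D$ is positive.
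Since $\binom dj\le2^d$, we obtain
\[
B^{d+1}-A^{d+1}\;=\;\sum_{j=0}^dA^j\cdot B^{d-j}\cdot D
\;\ge\;2^{-d}\,(A+B)^d\cdot D\;>\;0.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thmA}. We close the section with two
complements.

\begin{remark}
If (a) fails, we have shown that \eqref{eq_difference} is positive for all
$p\gg0$. Looking at the leading coefficient in $p$, we find that
$\deg_\LL s^i(Z,X)>\deg_\LL s^i(W,X)$ at the first index $i$ where the two
degrees differ.
\end{remark}

\begin{remark}[Vogel cycles and polar cycles]
The long form of the theorem, \cite[Theorem~4.3]{CR25}, lists two more
conditions. They are formal restatements of (c), and for completeness we recall
from \cite{CR25} why this is so. Choose $\ell\ge1$ such that
$\II_Z\otimes\LL^{\otimes\ell}$ and $\II_W\otimes\LL^{\otimes\ell}$ are
globally generated, and fix generating sections of each. Over a purely
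transcendental extension of $\kk$, let $G_1,G_2,\ldots$ be the zero schemes of
independent generic linear combinations of the sections chosen for $Z$. The
Vogel cycles $\nu_Z^i$ and the polar cycles $\beta_Z^i$ are defined by
\[
[X]=\nu_Z^0+\beta_Z^0\qquad\text{and}\qquad
G_i\cdot\beta_Z^{i-1}=\nu_Z^i+\beta_Z^i\quad(i\ge1),
\]
where $\nu^i_Z$ collects the components that lie in $Z$. Define $\nu^i_W$ and
$\beta^i_W$ in the same way. The two conditions are:
\begin{enumerate}
\item[(d)] $\deg_\LL\nu_Z^i=\deg_\LL\nu_W^i$ for every $i\ge0$.
\item[(e)] $\deg_\LL\beta_Z^i=\deg_\LL\beta_W^i$ for every $i\ge0$.
\end{enumerate}
By definition, $\deg_\LL\nu^i+\deg_\LL\beta^i$ equals $\deg_\LL[X]$ for $i=0$
and $\ell\deg_\LL\beta^{i-1}$ for $i\ge1$. Induction on $i$ gives
(d) $\Leftrightarrow$ (e). Van Gastel's formula \cite[Corollary~3.7]{vG} states
that, up to rational equivalence, $\nu_Z^0=s^0(Z,X)$ and
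\[
\nu_Z^i=\sum_{j=1}^i\binom{i-1}{j-1}\,\ell^{\,i-j}\,
c_1(\LL)^{i-j}\smallfrown s^j(Z,X)\qquad(i\ge1).
\]
So the degrees of the $\nu^i$ arise from those of the $s^j$ by a unitriangular
matrix, which is the same for $Z$ and $W$. This gives
(c) $\Leftrightarrow$ (d).
\end{remark}

\section{Segre zeta functions and a finite criterion}\label{sect_zeta}

Let $I$ be a homogeneous ideal of $R=\kk[x_0,\ldots,x_n]$. For $N\ge n$, let
$Z_I^N\subseteq\PP^N$ be the subscheme cut out by $I\,\kk[x_0,\ldots,x_N]$.
Aluffi \cite{Alu} showed that the integer
\[
a_i=\deg_{\OO(1)}s^i(Z_I^N,\PP^N)
\]
is independent of $N\ge\max\{n,i\}$. The \emph{Segre zeta function} of $I$ is
$\zeta_I(t)=\sum_{i\ge0}a_it^i$. To recover the integral closure of $I$, it is
enough to adjoin a single variable, a device that also appears in \cite{DRT}.

\begin{corollary}\label{cor_zeta}
For homogeneous ideals $I\subseteq J$ of $R$, the following are equivalent:
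\begin{enumerate}
\item[\rm(a)] $J$ is integral over $I$.
\item[\rm(b)] $\zeta_I(t)=\zeta_J(t)$.
\item[\rm(c)] $\zeta_I(t)\equiv\zeta_J(t)\pmod{t^{n+2}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) $\Rightarrow$ (b): An equality $IJ^m=J^{m+1}$ passes to the ideal sheaves
of $Z_I^N$ and $Z_J^N$ for every $N\ge n$, so Theorem~\ref{thm_main} applies.

\smallskip
(b) $\Rightarrow$ (c): This is immediate.

\smallskip
(c) $\Rightarrow$ (a): By Theorem~\ref{thm_main} on $\PP^{n+1}$, the ideal
sheaf of $Z_J^{n+1}$ is integral over that of $Z_I^{n+1}$. The chart
$x_{n+1}\ne0$ is $\Spec R$, and on it these sheaves are given by $J$ and $I$.
\end{proof}

The exponent $n+2$ cannot be lowered. For $J=(x_0,\ldots,x_n)$ and $I=J^2$,
both $Z_I^n$ and $Z_J^n$ are empty, so both series vanish modulo $t^{n+1}$,
although $J$ is not integral over $I$.

\end{document}
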